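\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sub}[1]{\medskip\noindent{\it #1}\par\nobreak\smallskip\noindent\ignorespaces}

\title{\bf Divergence theorems in path space: a proof by the backward equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Consider a possibly degenerate diffusion on a closed
manifold. Bell constructed admissible vector fields on its path space by lifting
them to Wiener space. We give a short proof of his theorem from It\^o's formula
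and the Kolmogorov backward equation. It involves no differentiation with
respect to the noise, change of measure, filtering or parallel transport. The
geometry reduces to the identity $P(dP)P=0$ for a field of projections. The
proof allows a drift and gives the divergence explicitly.

\section{Introduction}

Let $M$ be a compact manifold without boundary, carrying smooth vector fields
$X_1,\dots,X_n$ and $V$, and let $w$ be a Wiener process in $\R^n$. We study the
solution of
\begin{equation}\label{sde}
dx_t=X_i(x_t)\circ dw_i+V(x_t)\,dt,\qquad x_0=o,\quad t\in[0,T],
\end{equation}
whose generator is $L=\frac12X_iX_i+V$. Repeated indices are always summed. Our
hypotheses are those of \cite{B3}: the span $E_p$ of $X_1(p),\dots,X_n(p)$ has
dimension independent of $p\in M$, and it contains $V(p)$. Neither ellipticity
nor H\"ormander's condition is assumed.

Write $C_o(M)$ for the space of continuous paths $[0,T]\to M$ starting at $o$.
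A {\it test function} on this space has the form
$\Phi(\sigma)=F(\sigma_{t_1},\dots,\sigma_{t_m})$, with $F$ smooth on $M^m$.
A {\it vector field} is a process $\eta_t\in T_{x_t}M$, $\eta_0=0$, which is a
measurable function of the path $x$. It acts on test functions by
$\eta\Phi=dF(\eta_{t_1},\dots,\eta_{t_m})$.

\begin{deff}
We call $\eta$ admissible if some integrable function $\Div(\eta)$ of $x$
satisfies $\E[\eta\Phi]=\E[\Phi(x)\Div(\eta)]$ for all test functions $\Phi$.
\end{deff}

For Riemannian Brownian motion, the basic admissible fields were found by
Driver \cite{D1}, after work of Bismut \cite{Bi}. For degenerate equations,
Bell \cite[Theorem 3.1]{B3} proved that the solutions of a certain linear
system along $x$ are admissible, extending his elliptic result \cite{B1}. This
is the theorem we reprove. Three methods have been used for results of this
kind.

Bell's method is {\it lifting}. He differentiates the It\^o map $w\mapsto x$
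along a translation combined with a random rotation of the noise. The argument
uses the derivative of the stochastic flow and its inverse, Girsanov's theorem,
and the rotation invariance of Wiener measure.

The earlier method of Elworthy, Le Jan and Li \cite{ELL1,ELL2} is
{\it filtering}. One integrates by parts on Wiener space and then computes the
conditional expectation, given $x$, of the derivative of the It\^o map. The
second step needs a decomposition of the noise into relevant and redundant
parts or, in \"Ust\"unel's Euclidean treatment \cite{U}, a martingale
representation theorem for the filtration of $x$. Bell's theorem can also be
deduced from the formula of \cite{ELL1}; see Remark 1 in Section 3.B.

The third method is {\it Markovian}, and is the closest to ours. One first
represents the derivative of the semigroup, either by the derivative flow or by
a damped parallel transport and a Weitzenb\"ock formula. One then argues by
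induction on the number of times in $\Phi$. Elworthy and Li \cite{EL2} do this
in the elliptic case. Sub-Riemannian formulae based on damped transport are
proved in \cite{BFG} for totally geodesic foliations, and in \cite{CGT} when
$E$ has a metric preserving complement.

We keep the induction, but need no representation of the derivative of the
semigroup. Instead we let Bell's field $\eta$ act on a function $f$ on $M$. The
connection and the Lie brackets in his system then cancel, and (for $V=0$)
there remains the scalar equation
\[
d(\eta_tf)=P_{jk}\,\eta_t(X_kf)\circ dw_j+\dot r_i\,X_if\,dt .
\]
Here $P$ is a projection matrix and $r$ is the given Cameron--Martin path. The
It\^o drift in this equation is $\eta_t(Lf)+B_tf$ for a vector
$B_t\in E_{x_t}$. If $dN=\ip{B}{X_i}dw_i$, the drift of $N_tf(x_t)$ is
$N_tLf+B_tf$. Hence $\eta_tf-N_tf$ is a martingale whenever $f$ solves the
backward equation, and the theorem follows.

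The statements below are known; the contribution is this proof. Subtracting
$N_tf$ is the device used in martingale proofs of Bismut's formula
\cite{EL1,T,AT}. The identity $P(dP)P=0$ is a form of the characteristic
property of the Le Jan--Watanabe connection \cite{ELL2}, and Bell uses it for
gradient systems \cite[Lemma 3.6]{B3}. Linear equations driven by the projected
noise $P\,dw$ occur in \cite{ELL1,U} as the outcome of filtering.

Section 2 recalls two textbook facts and proves one lemma about $P$. The
theorem is stated and proved in Section 3.A. Nothing after that is needed for
the proof: Sections 3.B--3.D express the divergence through Ricci curvature and
recover Bell's basis-free theorem and Driver's formula, and Section 4 lets $r$
have a rotational part.

\section{Preliminary material}

\sub{2.A Two facts about stochastic equations}
The first is the backward equation, which requires no nondegeneracy
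\cite[Chapter V, Section 3]{IW}.

\begin{thm}\label{back}
Let $Y_0,\dots,Y_n$ be smooth vector fields on a closed manifold $W$, and let
$z^p$ solve $dz=Y_i(z)\circ dw_i+Y_0(z)dt$, $z_0=p$. If $F\in C^\infty(W)$,
then $u(t,p)=\E[F(z^p_t)]$ is smooth on $[0,\infty)\times W$ and
$\partial_tu=(\frac12Y_iY_i+Y_0)u$.
\end{thm}

The second is the usual Gronwall estimate. Consider a linear It\^o system
\[
dh=(C_jh+a_j)\,dw_j+(C_0h+a_0)\,dt,\qquad h(0)=0,
\]
with progressively measurable coefficients. If the matrices $C_0,\dots,C_n$ are
bounded and $a_0,\dots,a_n\in L^2([0,T]\times\Omega)$, there is a unique
solution, and
\begin{equation}\label{mom}
\E\sup_{t\le T}|h(t)|^2<\infty .
\end{equation}

\sub{2.B Geometric notation}
For a tangent vector $v$ and a function $g$, possibly matrix valued, $vg$ or
$v(g)$ denotes the derivative of $g$ in the direction $v$.

Let $X(p):\R^n\to E_p$ be the map $a\mapsto a_iX_i(p)$. Give $E_p$ the inner
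product $\ip{\cdot}{\cdot}$ for which $X(p)$ is an isometry on
$(\ker X(p))^\perp$. Then $XX^*$ is the identity of $E$, that is,
$Z=\ip{Z}{X_i}X_i$ for $Z\in E$. The matrix $P=X^*X$ is the orthogonal
projection of $\R^n$ onto $(\ker X)^\perp$, and it is smooth because the rank
is constant. The Le Jan--Watanabe connection on $E$ is defined by
$\nabla_vZ=X\,v(X^*Z)$. Thus
\begin{equation}\label{P}
P_{jk}=\ip{X_j}{X_k},\qquad X_j=P_{jk}X_k,\qquad \nabla_vX_j=v(P_{jk})X_k .
\end{equation}
Define a bundle map $K:TM\to E$ by
\begin{equation}\label{K}
K(v)=-\big\{v\big(X_j(P_{jl})\big)+v(P_{jk})X_j(P_{kl})\big\}X_l .
\end{equation}
For the proof of admissibility, the point of this formula is that $K$ takes its
values in $E$.

\begin{lem}\label{alg}
For $v\in TM$ and $f\in C^\infty(M)$,

\smallskip
\noindent{\rm(i)}\quad $\ip{\nabla_vX_j}{X_l}X_j=0$ for each $l$;

\smallskip
\noindent{\rm(ii)}\quad
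$X_j(P_{jk})\,v(X_kf)+P_{jk}\,v(X_jX_kf)=v(X_jX_jf)+K(v)f$.
\end{lem}

\begin{proof}
Differentiate $P^2=P$ and multiply by $P$ to get $P\,v(P)\,P=0$. As
$X_j=P_{ij}X_i$, it follows that
\begin{equation}\label{zero}
v(P_{jk})P_{kl}\,X_j=0 ,
\end{equation}
which is (i), by \eqref{P}. Next, applying $X_j$ to $X_kf=P_{kl}X_lf$ gives
\begin{equation}\label{second}
X_jX_kf=X_j(P_{kl})X_lf+P_{kl}X_jX_lf .
\end{equation}
Put $k=j$, sum, and apply $v$. This shows that $v(X_jX_jf)$ equals the left
side of (ii) plus
\[
v\big(X_j(P_{jl})\big)X_lf+v(P_{jk})X_jX_kf .
\]
Substitute \eqref{second} in the last term. The second derivatives of $f$
disappear by \eqref{zero}, and what remains is $-K(v)f$.
\end{proof}

\section{The divergence theorem for degenerate diffusions}

\sub{3.A The theorem and its proof}
Fix a finite family $\{V_I\}$ of smooth vector fields spanning every tangent
space of $M$. (Under H\"ormander's condition, finitely many iterated brackets
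of the $X_i$ will do.) It induces a metric $(\cdot,\cdot)$ on $TM$ in the same
way that the $X_i$ induce one on $E$, so that $v=(v,V_I)V_I$. Bell's tensors
$T_I:E\to TM$ are
\[
T_I(Z)=\nabla_{V_I}Z+[Z,V_I]-\ip{\nabla_{V_I}X_i}{Z}X_i .
\]

\begin{thm}[Bell]\label{main}
Let $r$ be a Cameron--Martin path in $\R^n$. More generally, $\dot r$ may be
any process in $L^2([0,T]\times\Omega)$ that is progressively measurable for
the filtration of $x$. Let $\{h_I\}$ solve
\begin{equation}\label{bell}
dh_I=(X_i,V_I)\dot r_i\,dt-\big(T_J(\circ dx),V_I\big)h_J,\qquad h_I(0)=0 .
\end{equation}
Then $\eta_t=h_I(t)V_I(x_t)$ is admissible. In fact, put
\begin{equation}\label{BN}
B_t=\dot r_iX_i+\tfrac12K(\eta_t)-\nabla_{\eta_t}V\in E_{x_t},\qquad
N_t=\int_0^t\ip{B_s}{X_i}\,dw_i .
\end{equation}
Then $N_T\in L^2$, and every test function $\Phi$ satisfies
\begin{equation}\label{ibp}
\E[\eta\Phi]=\E[\Phi(x)N_T].
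\end{equation}
\end{thm}

\begin{proof}
Functions and vector fields are evaluated at $x_t$. Put $c_j=\ip{V}{X_j}$ and
$d\tilde w_j=dw_j+c_jdt$, so that $V=c_jX_j$, $Pc=c$ and
$\circ dx=X_j\circ d\tilde w_j$. The system \eqref{bell} is driven by $r$ and by
line integrals along $x$, so $\eta$ is a function of $x$. Since $M$ is compact,
\eqref{mom} applies to the It\^o form of the system. Hence $N$, and all the
It\^o integrals below, are square-integrable martingales. We write $\simeq$ for
equality up to the differential of such a martingale.

\medskip
\noindent{\it Step 1: the equation for $\eta f$.} Let $f\in C^\infty(M)$. By
Lemma \ref{alg}(i) and \eqref{P},
\[
T_I(X_j)f=V_I(P_{jk})X_kf+X_jV_If-V_I(P_{jk}X_kf)=X_jV_If-P_{jk}V_IX_kf .
\]
The product rule, \eqref{bell} and the identity $v=(v,V_I)V_I$ give
\[
d(h_IV_If)=\dot r_iX_if\,dt+h_I\big\{X_jV_If-T_I(X_j)f\big\}\circ d\tilde w_j .
\]
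Therefore
\begin{equation}\label{scalar}
d(\eta f)=P_{jk}\,\eta(X_kf)\circ d\tilde w_j+\dot r_iX_if\,dt .
\end{equation}

\noindent{\it Step 2: its drift.} By \eqref{scalar} applied to $X_kf$, the
martingale part of $d\big(\eta(X_kf)\big)$ is $P_{jl}\,\eta(X_lX_kf)\,dw_j$.
The It\^o correction in \eqref{scalar} is thus $\frac12dt$ times
\[
X_j(P_{jk})\,\eta(X_kf)+P_{jk}P_{jl}\,\eta(X_lX_kf)=\eta(X_jX_jf)+K(\eta)f ,
\]
where we used $P_{jk}P_{jl}=P_{lk}$ and Lemma \ref{alg}(ii). The drift of
$\tilde w$ contributes $dt$ times
\[
c_k\,\eta(X_kf)=\eta(Vf)-\eta(c_k)X_kf=\eta(Vf)-(\nabla_\eta V)f .
\]
Altogether, $d(\eta f)\simeq\{\eta(Lf)+Bf\}\,dt$. On the other hand
$B=\ip{B}{X_i}X_i$, because $B\in E$, and so It\^o's product rule gives
$d(Nf)\simeq\{N\,Lf+Bf\}\,dt$. The terms $Bf$ cancel on subtraction. If $f$
also depends smoothly on $t$, It\^o's formula only adds the time derivative,
and we obtain
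\begin{equation}\label{key}
d(\eta f-Nf)\simeq\big\{\eta(\partial_tf+Lf)-N(\partial_tf+Lf)\big\}\,dt .
\end{equation}
For $t\ge s$ we may also let $f$ depend smoothly on a random point $y$ of a
compact manifold, provided $y$ is known at time $s$. Such a point is constant
in $t$ and adds no term to It\^o's formula.

\medskip
\noindent{\it Step 3: induction.} Let
$\Phi(\sigma)=F(\sigma_{t_1},\dots,\sigma_{t_m})$, where
$0=t_0<t_1<\dots<t_m\le T$. If $m=0$, then $\Phi$ is constant and both sides
of \eqref{ibp} vanish. If $m\ge1$, put
\[
s=t_{m-1},\qquad y=(x_{t_1},\dots,x_{t_{m-1}}),\qquad
\zeta=(\eta_{t_1},\dots,\eta_{t_{m-1}})\in T_yM^{m-1}.
\]
Apply Theorem \ref{back} on $M^{m-1}\times M$, with $X_i$ and $V$ acting on the
last factor. After reversing time, we get a smooth function $f$ on
$[s,t_m]\times M^{m-1}\times M$ with
\[
\partial_tf+Lf=0,\qquad f(t_m,\cdot,\cdot)=F .
\]
Let $\zeta$ act on the factor $M^{m-1}$ and $\eta_t$ on the last factor, and set
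\[
Q_t=\big(\zeta f+\eta_tf-N_tf\big)(t,y,x_t),\qquad s\le t\le t_m .
\]
The first term is a martingale, since $\zeta f$ is also annihilated by
$\partial_t+L$ and $|\zeta|\in L^2$. The other two together form a martingale
by \eqref{key}. At the endpoints,
\[
Q_{t_m}=\eta\Phi-N_{t_m}\Phi(x),\qquad Q_s=\eta\Psi-N_s\Psi(x),
\]
where $\Psi(\sigma)=f(s,\sigma_{t_1},\dots,\sigma_{t_{m-1}},\sigma_s)$ is a
test function of $m-1$ times. Because $N$ is a martingale, the equality
$\E[Q_{t_m}]=\E[Q_s]$ reads
\[
\E[\eta\Phi-N_T\Phi(x)]=\E[\eta\Psi-N_T\Psi(x)] .
\]
The right side is zero by induction. This proves \eqref{ibp}, so $\eta$ is
admissible with $\Div(\eta)=\E[N_T\,|\,x]$.
\end{proof}

\sub{3.B Identification of the divergence}
Let $R$ be the curvature of $\nabla$, and let $\Ric(v)$ be the trace of
$R(v,\cdot)\cdot$ over $E$. Since $XX^*$ is the identity,
$\Ric(v)=R(v,X_j)X_j$.

\begin{thm}\label{div}
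The map $K$ equals $\Ric$, and the field $\eta$ of Theorem \ref{main} has
divergence
\begin{equation}\label{divf}
\Div(\eta)=\int_0^T
\big\langle \dot r_jX_j+\tfrac12\Ric(\eta_t)-\nabla_{\eta_t}V,\,X_i\big\rangle\,dw_i .
\end{equation}
\end{thm}

\begin{proof}
Identify a section $Z$ of $E$ with the function $z=X^*Z=Pz$. Then $\nabla_U$
becomes $z\mapsto P\,U(z)$, and for vector fields $U,W$ we get the classical
formula (cf.\ \cite{D2})
\[
R(U,W)z=P\,U(P)W(z)-P\,W(P)U(z)=P\,[U(P),W(P)]\,z .
\]
The last bracket is a matrix commutator; we used $W(z)=W(P)z+PW(z)$ and
$P\,U(P)P=0$, and the same relations with $U,W$ exchanged. Let $e_j$ be the
standard basis of $\R^n$. The section $X_j$ corresponds to $Pe_j$, and
$P_{kj}X_j=X_k$, so
\[
\Ric(v)=X\,[v(P),X_j(P)]\,e_j .
\]
Now let $b=X_j(P)e_j=X_j(P)Pe_j$. Then $Pb=0$, whence $P\,v(b)=-v(P)b$. As
$X=XP$, definition \eqref{K} becomes
\[
K(v)=-X\big\{v(b)+X_j(P)v(P)e_j\big\}
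=X\big\{v(P)X_j(P)-X_j(P)v(P)\big\}e_j=\Ric(v).
\]

It remains to see that $N_T$ is already a function of $x$. We have
$dN=\ip{B}{X_i}P_{ij}\,dw_j$, where $B$ is adapted to $x$, and
\[
P_{ij}\,dw_j=\ip{X_i}{\circ dx}-\big(c_i+\tfrac12b_i\big)\,dt .
\]
The integral of the right side is adapted to $x$, and hence so is $N$.
\end{proof}

\noindent{\bf Remarks}

\smallskip
\noindent 1. By Lemma \ref{alg}(i), $T_I(Z)$ is the derivative of $V_I$ along
$Z$ for the adjoint semi-connection of \cite{ELL1}. In the notation of that
paper, \eqref{bell} says $\hat D\eta=\dot r_iX_i\,dt$. Thus \eqref{divf} agrees
with formula (9) there, taken in the adapted direction $\dot k=X^*B$.

\smallskip
\noindent 2. The divergence can be prescribed, as in \cite[Theorem 3.2]{B3}.
Given a progressively measurable $u\in L^2([0,T]\times\Omega)$, substitute
\[
\dot r_i=u_i-\big\langle\tfrac12\Ric(V_J)-\nabla_{V_J}V,\,X_i\big\rangle h_J
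\]
in \eqref{bell}. The system is still linear, and now $B=u_iX_i$. This relation
is all that Step 2 asks of the integrand of $N$, so the proof gives
$\E[\eta\Phi]=\E\big[\Phi(x)\int_0^Tu_i\,dw_i\big]$. If $u$ is adapted to $x$,
so is $\eta$.

\sub{3.C The basis-free form}
Give $M$ any Riemannian metric, with Levi-Civita connection $\tilde\nabla$ and
covariant Stratonovich differential $\tilde D$. Put
$T(Z,v)=\tilde\nabla_vZ-\nabla_vZ$ for $Z\in E$ and $v\in TM$. The following
fields are those of \cite[Theorem 3.4]{B3}.

\begin{cor}\label{free}
For $r$ as in Theorem \ref{main}, the solution of
\begin{equation}\label{cov}
\tilde D\eta=\ip{\nabla_\eta X_j}{\circ dx}X_j+T(\circ dx,\eta)+\dot r_iX_i\,dt,
\qquad\eta_0=0,
\end{equation}
is admissible, with divergence \eqref{divf}.
\end{cor}

\begin{proof}
The first term on the right vanishes by Lemma \ref{alg}(i). Choose any family
$\{V_I\}$ as in Section 3.A. Since $\tilde\nabla$ is torsion free,
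$\tilde\nabla_{X_j}V_I-T_I(X_j)=T(X_j,V_I)$. So the field of Theorem \ref{main}
satisfies
\[
\tilde D(h_IV_I)=V_I\circ dh_I+h_I\tilde\nabla_{X_j}V_I\circ d\tilde w_j
=\dot r_iX_i\,dt+T(\circ dx,h_IV_I).
\]
It is therefore the unique solution of the linear equation \eqref{cov}.
\end{proof}

\sub{3.D Gradient systems}
Let $M$ be a submanifold of $\R^n$, let $X(p)$ be the orthogonal projection
onto $T_pM$, and take $V=0$. Then $x$ is Brownian motion and
$\nabla=\tilde\nabla$, so \eqref{cov} reduces to
$\tilde D\eta=\dot r_iX_i\,dt$. Let $U_t$ be parallel translation along $x$ and
$k$ a Cameron--Martin path in $T_oM$. The choice
$\dot r_i=\ip{U_t\dot k_t}{X_i}$ gives $\eta_t=U_tk_t$, and \eqref{divf} becomes
Driver's formula \cite{D1},
\[
\Div(Uk)=\int_0^T\big\langle U_t\dot k_t+\tfrac12\Ric(U_tk_t),\,X_i\big\rangle\,dw_i .
\]

\section{Rotations and linearly independent coefficients}

Bell also allows $r$ to have a rotational part
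\cite[Remark 3.5 and Theorem 4.2]{B3}. The same proof covers this case.

\begin{thm}
Let $dr_i=A_{ij}\,dw_j+a_i\,dt$, where $A$ and $a$ are progressively measurable
processes in $L^2([0,T]\times\Omega)$ and $A$ is skew-symmetric. Assume that
$r$ is adapted to $x$, and replace $\dot r_i\,dt$ by $\circ dr_i$ in
\eqref{bell}. Then $\eta=h_IV_I$ is admissible. If $X_1,\dots,X_n$ are
everywhere linearly independent and $V=0$, then
$\Div(\eta)=\int_0^Ta_i\,dw_i$.
\end{thm}

\begin{proof}
The bound \eqref{mom} still holds, and the last term of \eqref{scalar} becomes
$X_if\circ dr_i$. The It\^o correction in Step 2 gains $dt$ times
\[
\tfrac12A_{ij}\big(P_{jk}X_iX_kf+X_jX_if\big)=-\tfrac12A_{ij}X_i(P_{jk})X_kf ,
\]
by \eqref{second} and skew-symmetry. Steps 2 and 3 therefore go through with
\[
B=a_iX_i-\tfrac12A_{ij}X_i(P_{jk})X_k+\tfrac12K(\eta)-\nabla_\eta V\in E .
\]
If the $X_i$ are independent and $V=0$, then $P$ is the identity, $K=0$ and
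$N_T=\int_0^Ta_i\,dw_i$. In this case $dw=X^*\circ dx$, so $N_T$ is a function
of $x$.
\end{proof}

\end{document}
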